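# Multiple Real Emission in Deeply Inelastic Scattering: Uniform Factorization and Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the collinear factorization of tree amplitudes in deeply inelastic scattering holds uniformly in the parton energies, and that their soft factorization holds uniformly in the angles. The result covers any number of quarks and gluons in full colour, and the remainders have explicit power bounds. It follows that all soft and collinear limits commute. Graudenz's subtraction method, with separate partial fractions for energies and angles, therefore extends from one to any number of unresolved partons.

## 1. Introduction

Predictions for hadronic final states require the infrared singularities of the real corrections to be extracted independently of the observable. For one unresolved parton this can be done by taking residues in an energy and an angle [1]. Graudenz [2] separated the overlapping singularities of (2+1)-jet production, without phase-space cuts, by applying

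$$\frac1{x_1\cdots x_n}=\sum_{\sigma\in S_n}\frac1{x_{\sigma_1}(x_{\sigma_1}+x_{\sigma_2})\cdots(x_{\sigma_1}+\dots+x_{\sigma_n})}\tag{1}$$

once to the energies and once to the angles.

With several unresolved partons, multi-particle propagators mix energies and angles, and the method fails for individual diagrams. For two emissions, Caola, Melnikov and Röntsch [3] observed that the mixed limit is redundant in the sum of diagrams. The aim of this paper is to prove this for any number of emissions, in a form strong enough to control phase-space integrals.

Section 2 sets up the power counting. Section 3 reviews earlier work and proves the factorization theorem, which is the main result. The subtraction formula is derived in Section 4, and applications are given in Section 5. We work at tree level throughout.

## 2. Tree Amplitudes and Power Counting in Light-Cone Gauge

The massless partons are labelled by $N=\{0,\dots,n\}$, where $0$ is the incident one. All momenta are counted as outgoing. There are $D$ transverse dimensions, with $D$ even. For a light-like gauge vector $\ell$ we use the Galilean variables of Ref. [4],

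$$m_i=\ell\cdot p_i,\qquad u_i=p_{i\perp}/m_i,\qquad\theta_{ij}=|u_i-u_j|.$$

Thus $m_0<0$, and the other "masses" $m_i$ are positive. We set $Q=1$ and work in the region

$$\sum_{i\ge1}m_i\le(1-\kappa)|m_0|,\qquad |m_i|,\,|u_i|\le1/\kappa.\tag{2}$$

Here $|m_i|$ and $\theta_{ij}$ are comparable to energies and angles. Section 4 shows that finitely many such regions cover the phase space. For $e^+e^-$ annihilation, omit parton $0$ and the first condition. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $n$, $D$ and $\kappa$, but not on the momenta. The letter $c$ denotes a sufficiently small constant.

For a nonempty set $A$ define

$$m_A=\sum_{i\in A}m_i,\qquad u_A=\frac1{m_A}\sum_{i\in A}m_iu_i,\qquad T_A=\sum_{i\in A}m_i|u_i-u_A|^2.$$

The invariant mass squared of $A$ is $m_AT_A$. The *leader* $a$ of $A$ is a member with the largest $|m_i|$. Then

$$|m_A|\asymp|m_a|,\qquad T_A\asymp\sum_{i\in A}|m_i|\theta_{ia}^2\asymp\sum_{i,j\in A}\min(|m_i|,|m_j|)\,\theta_{ij}^2.\tag{3}$$

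If $0\notin A$, this follows from $T_A=\sum_{i<j}m_im_j\theta_{ij}^2/m_A$ and the triangle inequality. If $0\in A$, write $T_A=t+|\sum m_i(u_i-u_0)|^2/|m_A|$ with $t=\sum m_i\theta_{i0}^2$. The Cauchy–Schwarz inequality gives $t\le T_A\le(1+1/\kappa)t$.

To *merge* a set $K$ is to replace it by one on-shell parton $*$ with variables $(m_K,u_K)$. Deleting or merging partons preserves (2), with a smaller $\kappa$ if necessary. For $R$ disjoint from $K$,

$$T_{K\cup R}=T_K+T_{R\cup*}.\tag{4}$$

**The recursion.** Absorb the coupling into the gluon field $G$, put $\nabla_\mu=\partial_\mu+G_\mu$ and $\partial=\partial_-$, and choose $G_-=0$. The field equations for the transverse gluon field and the dynamical quark components $\chi$ are

$$\begin{aligned}2\nabla_+\partial G_k&=\nabla_k\partial G_++\nabla_iF_{ik}+\tfrac12(\bar\chi,\gamma_k\zeta)+\tfrac12(\bar\zeta,\gamma_k\chi),\\ 2\nabla_+\chi&=\gamma_i\nabla_i\zeta,\qquad \zeta=\partial^{-1}\gamma_i\nabla_i\chi,\\ G_+&=\partial^{-1}\partial_iG_i+b,\qquad b=\partial^{-2}\big([G_i,\partial G_i]-(\bar\chi,\chi)\big).\end{aligned}\tag{5}$$

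Here $\{\gamma_i,\gamma_j\}=2\delta_{ij}$, and $(\cdot,\cdot)$ is the colour-octet bilinear. We write $\hat w=\gamma_iw_i$.

Expand the solution in the external plane waves, with normalized spin, colour and flavour vectors $e_i$. For quarks the $e_i$ anticommute. We replace derivatives by momenta without factors of $\mathrm i$, which changes only constant phases. Write the coefficient of the waves $I\subset N$ in $(G,|m_I|^{-1/2}\chi,|m_I|^{-1/2}\bar\chi)$ as $m_IJ_I/\prod_{i\in I}m_i$. Then (5) becomes the Berends–Giele recursion [5]

$$J_i=e_i,\qquad T_IJ_I=\sum V[J_{A_1},\dots,J_{A_k}],\tag{6}$$

summed over the partitions of $I$ into $k=2$ or $3$ blocks.

For $k=2$, put $w=u_{A_1}-u_{A_2}$ and $z=1-\bar z=m_{A_1}/m_I$. Denote gluon components by $\alpha$ in the first block and $\beta$ in the second, and let $\chi$ belong to the first block. The vertex is $m_{A_1}m_{A_2}/m_I$ times

$$\begin{aligned}gg:&\quad 2z[w\cdot\beta,\alpha_l]-2\bar z[w\cdot\alpha,\beta_l]+2z\bar z\,w_l[\alpha_i,\beta_i],\\ qg:&\quad |z|^{1/2}(2w\cdot\beta-\bar z\hat w\hat\beta)\chi,\\ q\bar q:&\quad \tfrac12\operatorname{sgn}(m_I)|z\bar z|^{1/2}\big(\bar\chi,(\bar z\gamma_l\hat w-z\hat w\gamma_l)\chi\big).\end{aligned}$$

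The other cases follow by charge conjugation or by exchanging the blocks.

For $k=3$ the vertex comes from the terms

$$\begin{aligned}\Box G_l&\ni-2[b,\partial G_l]+[G_l,\partial b]+[G_i,[G_i,G_l]]+\tfrac12\big\{(\bar\chi,\gamma_l\partial^{-1}\hat G\chi)+\text{conj.}\big\},\\ \Box\chi&\ni-2\partial(b\chi)+\partial(\hat G\,\partial^{-1}\hat G\chi).\end{aligned}$$

These contain no transverse derivative. For blocks $A,B,B'$, the bilinear kernel $b[\cdot,\cdot]$ on $B,B'$ is $O(1/|m_{B\cup B'}|)$. After division by $m_I$, the first term of each line is $-2b$ acting on block $A$, times $m_A/m_I$ or $|m_A/m_I|^{1/2}$. Every other term is $O(|m_Im_{B\cup B'}|^{-1/2})$ for some labelling of the blocks. Multiplication by $m_Am_Bm_{B'}/m_I$ gives $V$.

Let the blocks have leaders $a_j$, ordered so that $M_j=|m_{a_j}|$ decreases. We need two properties, which can be read off from these expressions.

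* **(V1)** $V$ commutes with colour rotations and is homogeneous of degree one in the masses. For $k=2$ it is linear in $w$, and for $k=3$ it is independent of the $u_i$. Its coefficients are analytic in the block masses and are $O(M_k)$.
* **(V2)** Let $\circ$ denote the colour action and $J^g$ the gluon component. Up to coefficients of size $M_k\sqrt{M_2/M_1}$,

$$V\simeq2m_{A_2}(w\cdot J^g_{A_2})\circ J_{A_1}\quad(k=2),\qquad V\simeq-2m_{A_2}m_{A_3}\,b[J_{A_2},J_{A_3}]\circ J_{A_1}\quad(k=3).$$

**Power counting.** The *weight* of a spanning tree on $I$ is the product of the $\theta_{ij}$ over its edges. Let $\Theta_I$ be the smallest weight. Put $v=\sqrt{M_2T_I}$ for $k=2$ and $v=\sqrt{M_2M_3}$ for $k=3$. We have $M_2|w|\lesssim\sum_{i\in A_1,j\in A_2}\min(|m_i|,|m_j|)\theta_{ij}$, so (3) gives

$$|V|\lesssim v\lesssim T_I\Big/\prod_{j\ge2}\theta_{a_1a_j}.$$

Join minimal trees of the blocks by the edges $a_1a_j$, and call the resulting tree $\mathcal T$. Then

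$$v\prod_j\Theta_{A_j}^{-1}\lesssim\frac{T_I}{\operatorname{weight}(\mathcal T)}\le\frac{T_I}{\Theta_I}.\tag{7}$$

Induction in (6) now gives three statements.

* **Size.** $|J_I|\lesssim1/\Theta_I$. This is the estimate familiar from the double-logarithmic approximation [6].
* **Stability.** Suppose that $J'_i=e_i$, that $|J'_I|\lesssim1/\Theta_I$, and that $J'$ satisfies (6) up to $O(\eta T_I/\Theta_I)$ for every $I$. Then $|J_I-J'_I|\lesssim\eta/\Theta_I$.
* **Deformation.** The denominators $m_A,T_A$ keep their size, and the vertex bounds persist, under small complex relative changes of the $m_i$ and the $u_i-u_j$. By Cauchy's inequality, relative changes of size $\eta\le c$ alter $J_I$ by $O(\eta/\Theta_I)$. Higher derivatives are bounded in the same way.

The amplitude $\mathcal M^\mu$ is the coefficient of all the waves in the electromagnetic current, which is bilinear in $\chi$, $\zeta$ and their conjugates. Hence

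$$\mathcal A_N:=\mathcal M^\mu\prod_{i\in N}m_i=\sum W[J_{A_1},\dots,J_{A_k}],\qquad k=2,3,4.\tag{8}$$

Each of the two spinors contributes to $W$ a factor $|m_A|^{1/2}m_A$, multiplied by $1$, $\hat u_A$ or $m_B/m_{A\cup B}$. Thus $W$ depends only on the variables $(m_{A_j},u_{A_j})$ of the blocks, and $|W|\lesssim\min_jM_j$. All distances are bounded, so the size and deformation estimates hold for $\mathcal A_N$ as well. For the latter, the $u_i$ themselves should move by $O(\eta)$.

## 3. Uniform Soft and Collinear Factorization

A simple example shows why ordinary factorization is not enough. The function $x/(x+y^2)$ has a limit for $x\to0$ and a limit for $y\to0$. However, they are not uniform and do not commute, and residue subtraction fails for the measure $dx\,dy/(xy)$.

Such factors arise when a soft gluon $3$ is emitted at a wide angle from a collinear pair $1,2$. With $t\sim m_3$ and $T\sim m_2\theta_{12}^2$, emission from the parent has the denominator $T(T+t)$, and emission from the daughters has $t(T+t)$. Colour conservation and Eq. (1) remove $T+t$ from the sum. This is colour coherence [6]. We need it for every hierarchy of energies and angles at once, including those where recoil cannot be neglected.

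The closest earlier results are the following.

* **Two emissions.** Sector-improved subtraction [7] has a sector in which an energy ratio and an angular ratio vanish in a correlated way. Nested soft-collinear subtraction [3] dispenses with it, and has been worked out for deeply inelastic scattering and general massless processes [8].
* **Three emissions.** Results exist for particular processes, including single-jet production in deeply inelastic scattering by projection to Born [9] and $e^+e^-\to2$ jets by antenna subtraction [10].
* **Factorization at any multiplicity.** Simultaneous soft and collinear factorization was derived by Catani and Grazzini [11], and by Feige and Schwartz [12], at leading power in a common scaling limit. Strongly ordered limits are studied in Ref. [13]. The general soft-gluon current and its limits are treated in Refs. [5,14].
* **Subtraction at any order.** Refs. [13,15] describe general structures of counterterms. Sector decomposition and tropical subtraction [16] resolve the polynomials of a given integrand, without using cancellations between diagrams.

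The leading terms below are therefore known. To our knowledge, the remainder bounds are new. They hold whatever other singular limits are being approached.

For sets of final-state partons, define

$$X_B(u)=2m_B(u-u_B)\cdot J^g_B-2\sum_{\{B',B''\}}m_{B'}m_{B''}\,b[J_{B'},J_{B''}],\qquad t_R(u)=\sum_{r\in R}m_r|u_r-u|^2,$$

where the first sum is over the partitions of $B$ into two blocks. The Wilson line in the direction $u$ is the colour operator

$$Y_\emptyset=1,\qquad t_R(u)\,Y_R(u)=\sum_{\emptyset\ne B\subset R}X_B(u)\circ Y_{R\setminus B}(u).\tag{9}$$

The argument for (7) gives $|X_B(u_h)|\lesssim t_B(u_h)/\Theta_{B\cup h}$, and therefore $|Y_R(u_h)|\lesssim1/\Theta_{R\cup h}$.

**Theorem 1.** *The following estimates hold throughout the region (2).*

*(S) Let $N=H\sqcup S$ with $0\notin S$. Put $\omega=\max_Sm_i$ and $\nu=\min_H|m_i|$, and let $\eta=\sqrt{\omega/\nu}\le c$. Then, for all angles,*

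$$\Big|\mathcal A_N-\sum_{S=\bigsqcup_{h\in H}S_h}\mathcal A_H\big[e_h\to Y_{S_h}(u_h)e_h\big]\Big|\lesssim\frac\eta{\Theta_N}.\tag{10}$$

*(C) Let $C\subsetneq N$ have diameter at most $\delta$ and distance $\Delta$ from the other partons, and let $\lambda=\delta/\Delta\le c$. The set $C$ may contain the incident parton. Then, for all energies and all remaining angles,*

$$\Big|\mathcal A_N-\mathcal A_{(N\setminus C)\cup*}\big[e_*\to J_C\big]\Big|\lesssim\frac\lambda{\Theta_N}.\tag{11}$$

*Both estimates also hold with the currents $J$ in place of $\mathcal A$.*

In the reduced amplitudes the photon momentum is fixed by momentum conservation. For each part, we show that the factorized expression solves (6) approximately, and then use stability.

**Proof of (S).** Write $I=K\cup R$ with $K=I\cap H$ and $R=I\cap S$. Put $J'_I=J_I$ if $K$ is empty, and otherwise

$$J'_I=\sum_{R=\bigsqcup_{h\in K}R_h}J_K\big[e_h\to Y_{R_h}(u_h)e_h\big].$$

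Joining trees shows that $|J'_I|\lesssim1/\Theta_I$. We need only check (6) when $K$ and $R$ are both nonempty.

Let $\rho$ be the diameter of $K$. By (3), $\nu\rho^2\lesssim T_I$, and $m_r\theta_{rh}^2\lesssim T_I$ for $r\in R$, $h\in K$. This bounds the recoil:

$$|m_{K'}|\,|u_{K'\cup R'}-u_{K'}|\lesssim\sqrt{\omega T_I}\qquad(\emptyset\ne K'\subset K,\ R'\subset R).\tag{12}$$

We have $T_I=T_K+t_R(u_K)-m_I|u_I-u_K|^2$, where the last term is $O(\eta^2T_I)$. Replacing $u_K$ by $u_h$ in a term of $t_R$ costs $O(\omega\rho^2+\rho\sqrt{\omega T_I})=O(\eta T_I)$. Thus, for every distribution of $R$,

$$T_I=T_K+\sum_ht_{R_h}(u_h)+O(\eta T_I).$$

Insert this in $T_IJ'_I$. Use (6) for the first term and (9) for the second.

In the second term, replace $X_B(u_h)$ by $X_B(u_K)$. The difference is $2m_B(u_h-u_K)\cdot J_B^g$, and $m_B\rho\lesssim\eta\sqrt{m_BT_I}$. By (7) for the partition $\{I\setminus B,B\}$, the error is $O(\eta T_I/\Theta_I)$. Colour invariance then performs the sum over $h$, and we obtain

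$$T_IJ'_I=\sum_\pi\sum_{R=\bigsqcup R_j}V_\pi[J'_{K_1\cup R_1},\dots,J'_{K_k\cup R_k}]+\sum_{\emptyset\ne B\subset R}X_B(u_K)\circ J'_{I\setminus B}+O\Big(\frac{\eta T_I}{\Theta_I}\Big).\tag{13}$$

Here $\pi=\{K_1,\dots,K_k\}$ runs over the partitions of $K$ into two or three blocks, and $V_\pi$ is the vertex of $\pi$.

Now compare this with the right side of (6), evaluated on $J'$. There are three kinds of partitions of $I$.

* *Every block meets $K$.* Dropping $R$ from the vertex changes the masses by a relative amount $O(\eta^2)$. By (12), it changes $M_2w$ by $O(\sqrt{\omega T_I})$. Hence $V=V_\pi+O(\eta v)$, which gives the first sum in (13).
* *Exactly one block meets $K$.* By (V2), the vertex is eikonal up to $O(\eta v)$. By (12), $u_{I\setminus B}$ may be replaced by $u_K$ within the same error. This gives the second sum.
* *Two of three blocks meet $K$.* Then $|V|\lesssim M_3\le\eta v$.

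All errors are $O(\eta T_I/\Theta_I)$ by (7), so stability proves (S) for the currents.

Finally, insert this result in (8). A term with a block inside $S$ has $|W|\lesssim\omega\lesssim\eta^2$. In the other terms, dropping $S$ from $W$ costs $O(\eta^2)$. This proves (10). ∎

**Proof of (C).** Now put $K=I\cap C$ and $R=I\setminus C$. Define $J'_I=J_{R\cup*}[J_K]$, where $*$ is the merged set $K$. If $K$ or $R$ is empty, put $J'_I=J_I$; there is then nothing to check.

We first note a property of spanning trees of $I$:

$$\text{if the edges inside }K\text{ do not connect }K,\text{ the weight is at least }\Theta_I/\lambda.\tag{14}$$

Indeed, the path between some $i,j\in K$ then contains an edge of length at least $\Delta$, and this edge can be exchanged for $ij$. In particular, minimal trees connect $K$ internally. Therefore $\Theta_I\asymp\Theta_K\Theta_{R\cup*}$ and $|J'_I|\lesssim1/\Theta_I$.

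Split $T_IJ'_I$ by (4). The part $T_{R\cup*}J'_I$ reproduces exactly those terms of (6) in which $K$ stays in one block. It remains to show, for each partition $\pi=\{K_1,\dots,K_k\}$ of $K$ with $k=2,3$, that

$$J_{R\cup*}\big[V_\pi[J_{K_1},\dots,J_{K_k}]\big]-\sum_{\text{partitions of }I\text{ inducing }\pi}V[J',\dots,J']\tag{15}$$

is $O(\lambda T_I/\Theta_I)$. We call terms of this size *negligible*.

*Step 1: two classes of terms are negligible.* Suppose a block meets $K$ but has its leader outside $K$. Then the tree $\mathcal T$ in (7) does not connect $K$ internally, and (14) applies.

Otherwise, suppose a block is disjoint from $K$. There are then three blocks, with leaders $a,a'\in K$ and $r\in R$. By (3),

$$|V|\lesssim M_3\lesssim T_I/\theta_{ar}^2\le\lambda T_I/(\theta_{aa'}\theta_{ar}),$$

so this term is also negligible.

The surviving partitions have blocks $K_j\cup R_j$ with leaders in $K_j$. These blocks can be joined by $k-1$ edges of length at most $\delta$, and so can the $K_j$ in the first term of (15). In all remaining terms, therefore,

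$$\text{a vertex of size }O(T_I/\Delta^{k-1})\text{ gives a negligible contribution.}\tag{16}$$

Let $\omega=\max_R|m_r|$, and let $\nu$ be the smallest $|m_i|$ among the leaders of the $K_j$. By (3), $T_I\gtrsim\min(\omega,\nu)\Delta^2$. By (V1), $|V_\pi|\lesssim\nu\delta^{3-k}$.

*Step 2: the case $\omega\ge c\nu$.* Now $\nu\lesssim T_I/\Delta^2$. All remaining vertices, including $V_\pi$, are $O(\sqrt{\nu T_I})$ for $k=2$ and $O(\nu)$ for $k=3$. By (16), every term is negligible.

*Step 3: the case $\omega<c\nu$.* Now $0\notin R$, and all distributions $R=\bigsqcup R_j$ survive Step 1. Replace their vertices by $V_\pi$. For $k=3$ the change is $O(\omega)=O(T_I/\Delta^2)$. For $k=2$ it is at most a constant times

$$\omega\delta+\sum_j\sum_{r\in R_j}m_r|u_r-u_{K_j}|\lesssim T_I/\Delta,$$

because $m_r|u_r-u_{K_j}|^2\lesssim T_I$ and $|u_r-u_{K_j}|\gtrsim\Delta$. By (16), these changes are negligible.

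Next, use the deformation estimate to move each merged parton to $u_K$, and apply (S) with a single hard parton. This replaces $J'_{K_j\cup R_j}$ by $Y_{R_j}J_{K_j}$, and $J_{R\cup*}[\,\cdot\,]$ by $Y_R$, with all Wilson lines at $u_K$. Since $|V_\pi|\prod_j\Theta_{K_j}^{-1}\lesssim\min(T_K,\nu\delta^2)/\Theta_K$, the error is at most a constant times

$$\frac{(\lambda+\sqrt{\omega/\nu})\min(T_K,\nu\delta^2)}{\Theta_I}\le\frac{\lambda T_K+\sqrt{\omega\delta^2T_K}}{\Theta_I}\lesssim\frac{\lambda T_I}{\Theta_I}.$$

What is left of (15) vanishes exactly:

$$Y_R\,V_\pi[J_{K_1},\dots,J_{K_k}]=\sum_{R=\bigsqcup R_j}V_\pi[Y_{R_1}J_{K_1},\dots,Y_{R_k}J_{K_k}].\tag{17}$$

To see this, note that $t_R=\sum_jt_{R_j}$ and that $V_\pi$ is colour invariant. Both sides therefore obey the recursion (9), and they agree for $R=\emptyset$. Stability now proves (C) for the currents.

In (8), the partitions that leave $C$ intact give the reduced amplitude. In any other partition, two blocks can be joined by an edge of length at most $\delta$. Such a term is $O(\delta/\Theta_N)=O(\lambda/\Theta_N)$. This proves (11). ∎

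Equation (17) is the known non-abelian eikonal identity, which underlies the decoupling of soft gluons [17] and generalizes Eq. (1). The proof shows that, whenever the eikonal approximation fails, the terms it would have combined are already small.

## 4. Universal Subtraction for Any Number of Partons

At fixed lepton momenta, the real correction with $n$ final-state partons is proportional to

$$\sigma_n=\int\frac{d\xi}\xi f(\xi)\int d\mathrm{PS}^{(n)}(\xi P+q)\,L_{\mu\nu}\mathcal M^\mu\mathcal M^{\nu*}\,\mathcal O .$$

We assume that the observable $\mathcal O$ is Hölder continuous in the momenta, with exponent $0<\alpha\le1$, on the closed phase space. We assume the same of the parton density $f$, extended by zero beyond $\xi=1$. Constants may now depend on $\mathcal O$, $f$ and the lepton momenta.

A *$(j+1)$-jet observable* vanishes unless $j$ partons have energies, mutual angles and angles to the beam above a fixed bound. The case $j=1$ is no restriction, since $\sum_{i\ge1}P\cdot p_i=P\cdot q$.

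**Phase space.** We remove momentum conservation by a variant of the device of Ref. [18]. Take unconstrained momenta $p_1,\dots,p_n$ with sum $\mathcal P$. There is a unique combination $\Lambda$ of a boost along $P$ and a null rotation about $P$ such that

$$\Lambda\mathcal P=\xi P+q,\qquad\xi=x_B(1+\mathcal P^2/Q^2).$$

Let $h$ be a smooth function of $P\cdot\mathcal P$ and of the Breit-frame transverse momentum $\mathcal P_T$. Choose it concentrated near $(P\cdot q,0)$, with $\int h\,d(P\cdot\mathcal P)\,d^D\mathcal P_T/(2P\cdot\mathcal P)=1$. By Lorentz invariance, integrating $h$ times a function of the $\Lambda p_i$ over the unconstrained momenta gives $\int d\xi\int d\mathrm{PS}^{(n)}$ of that function, up to a constant.

In the frame of the $p_i$, the incident direction is fixed and the incident energy is a smooth function of $\mathcal P$. The photon momentum $\Lambda^{-1}q$ is close to $q$.

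Choose $n+1$ disjoint caps on the sphere of directions, within $60^\circ$ of the direction of $\vec q$. At least one cap contains no parton. Hence there is a smooth partition of unity such that, in each piece, all partons avoid a neighbourhood of the centre of one cap. Take $\ell$ along that centre. Then $m_N=\ell\cdot\Lambda^{-1}q$ is negative and bounded away from zero, so (2) holds.

With $D=2-2\epsilon$, each piece has the form

$$\int\prod_{i=1}^n\frac{dm_i}{m_i^{1+2\epsilon}}\,d^Du_i\;\Phi\,|\mathcal A_N|^2.$$

Lorentz indices are suppressed, and $\Phi$ is Hölder continuous with compact support.

**Partial fractions.** For the energies, Eq. (1) gives the partition of unity

$$w_\sigma=\prod_{k=1}^n\frac{m_{\sigma_k}^2}{m_{\sigma_k}^2+\dots+m_{\sigma_n}^2},\qquad\sigma\in S_n.$$

For the angles, let $\tau=(\tau_1,\dots,\tau_n)$ be a spanning tree of $N$ with ordered edges. Write its edge vectors as $r_k\Omega_k$, with $|\Omega_k|=1$. Let $E_k$ be the set of pairs not connected by $\tau_{k+1},\dots,\tau_n$. For an integer $p\ge2$, put

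$$w_\tau=\prod_{k=1}^n\frac{r_k^{-2p}}{\sum_{e\in E_k}\theta_e^{-2p}}.$$

Summing over $\tau_1\in E_1$, then over $\tau_2\in E_2$, and so on, shows that $\sum_\tau w_\tau=1$.

Introduce the variables $x_k,y_k\in(0,\infty)$ by $m_{\sigma_k}=x_1\cdots x_k$ and $r_k=y_1\cdots y_k$. None of them mixes energies and angles. The term $(\sigma,\tau)$ becomes

$$\int d\Omega\int\prod_z\frac{dz}{z^{1+2c_z\epsilon}}\,F,\qquad F=w_\sigma w_\tau\,(r_1\cdots r_n)^2\,\Phi\,|\mathcal A_N|^2.\tag{18}$$

Here $z$ runs over the $2n$ variables, and $c_{x_k}=c_{y_k}=n-k+1$. For now, $F$ and $d\Omega$ are taken in an integer dimension, and $\epsilon$ is kept in the exponents. We set $F=0$ where two directions coincide.

**Theorem 2.** *Let $\gamma=\min(\alpha,\frac12)$. For each $z$, uniformly in all other variables and in $0<t\le1$,*

$$|F|\lesssim\min(1,z^{-2}),\qquad|F(tz)-F(z)|\lesssim z^\gamma.\tag{19}$$

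*The limits $\mathsf R_zF=\lim_{z\to0}F$ therefore exist and commute. For a $(j+1)$-jet observable, let $Z=\{x_k,y_k:k>j\}$. Then (18) equals*

$$\sum_{U\subset Z}\ \prod_{z\in U}\Gamma(-2c_z\epsilon)\int d\Omega\int\prod_{z\notin U}\frac{dz}{z^{1+2c_z\epsilon}}\prod_{z\in Z\setminus U}\big(1-e^{-z}\mathsf R_z\big)\prod_{z\in U}\mathsf R_z\;F.\tag{20}$$

*Every integral in (20) converges absolutely and is holomorphic near $\epsilon=0$.*

**Proof.** Let $d_k=\min_{e\in E_k}\theta_e$. We measure the departure from the orderings $\sigma$ and $\tau$ by

$$L_\sigma=\max_{k\le l}\frac{m_{\sigma_l}}{m_{\sigma_k}},\qquad L_\tau=\max_k\frac{r_k}{d_k},\qquad L=\max(L_\sigma,L_\tau)\ge1.$$

The $n-k+1$ shortest edges of a minimal tree cannot all lie within the components of a forest with $n-k$ edges. One of them is therefore in $E_k$, which gives $\prod d_k\le\Theta_N$. Also $w_\tau\le\prod(d_k/r_k)^{2p}$ and $w_\sigma\le L_\sigma^{-2}$. Hence

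$$|F|\lesssim w_\sigma w_\tau\frac{(r_1\cdots r_n)^2}{\Theta_N^2}\le L_\sigma^{-2}L_\tau^{2-2p}\le L^{-2}.\tag{21}$$

For $l\ge k$ we have $\tau_k\in E_l$, so $r_l\le Lr_k$. Thus $z\lesssim L$ on the support of $F$ for every $z$. This proves the first bound in (19).

*The variables with $k\le j$.* One of the partons $\sigma_k,\dots,\sigma_n$ is hard. Likewise, one of the $k$ components of the forest $\tau_k,\dots,\tau_n$ contains two well-separated directions. Hence $x_k,y_k\gtrsim1/L$, and $|F|\lesssim z^2$. The second bound follows for these variables.

*The variables $y_k$ with $k>j$.* Call the components of the forest $\tau_k,\dots,\tau_n$ clusters. The total length of its edges is at most $nLr_k$. Different clusters are at least $d_{k-1}\ge r_{k-1}/L$ apart. Suppose first that $\lambda=nL^2y_k\le c$.

Scaling $y_k$ by $t$ scales all distances within clusters by $t$. It changes the other differences $u_i-u_{i'}$, and $m_0$, by a relative amount $O(\lambda)$. Consequently $w_\tau$ changes by a relative amount $O(\lambda)$, and $\Phi$ changes by $O(\lambda^\alpha)$. If either endpoint lies in the support of $\Phi$, both satisfy (2) with a smaller $\kappa$.

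Apply (11) to the clusters in turn. By (V1), $J_C$ scales as $t^{1-|C|}$, and these powers cancel the scaling of $r_1\cdots r_n$. The reduced amplitude is controlled by the deformation estimate. With (21) we obtain

$$|F(ty_k)-F(y_k)|\lesssim L^{-2}\lambda^\alpha\lesssim y_k^\alpha.\tag{22}$$

To remove the condition $\lambda\le c$, decrease $t$ from $1$ until $nL(t)^2ty_k=c$ holds for the first time. Up to that point, (21) gives $|F|\lesssim y_k$. From that point on, (22) applies. If the point is never reached, the former bound suffices. This proves (19) for $y_k\le1$, and for $y_k>1$ it follows from the boundedness of $F$.

*The variables $x_k$ with $k>j$.* Take $S=\{\sigma_k,\dots,\sigma_n\}$, so that $\eta^2\le L^2x_k$. The Wilson lines are invariant under a common scaling of the soft masses. For $L^2x_k\le c$, this scaling changes $w_\sigma$ and $m_0$ by a relative amount $O(\eta^2)$, and $\Phi$ by $O(\eta^{2\alpha})$. By (10),

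$$|F(tx_k)-F(x_k)|\lesssim L^{-2}(\eta+\eta^{2\alpha})\lesssim x_k^\gamma.$$

The smallness condition is removed as before. This completes (19). Uniform limits commute, and they inherit the bounds in the other variables.

*The subtraction formula.* Expand $1=\prod_{z\in Z}[(1-e^{-z}\mathsf R_z)+e^{-z}\mathsf R_z]$, and integrate over the $z\in U$ for small negative $\epsilon$. This gives (20).

Let $g$ be the subtracted function in one of its terms. The operators commute and have supremum norm at most $2$. By the bounds just proved, $|g|\lesssim\min(z,1/z)^\gamma$ for each $z\notin U$ separately. The geometric mean of these bounds gives

$$|g|\lesssim\prod_{z\notin U}\min(z,1/z)^{\gamma/(2n)}.\tag{23}$$

The integrals therefore converge for $|\operatorname{Re}\epsilon|<\gamma/(4n^2)$. ∎

**Dimensional regularization.** In conventional dimensional regularization, the spin sums and $d\Omega$ must also be continued. Formula (20) remains valid if $f$ and $\mathcal O$ are smooth and $p$ is large enough, as we now show.

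The spin sums are polynomials in $D$. They are thus combinations of their values in finitely many large even dimensions, where our estimates hold.

For the angles, rotate the extra-dimensional part of the $k$-th edge vector into the span of $k$ fixed axes [19]. Its last component $a$ then carries the weight $|a|^{-k-2\epsilon}/\Gamma(\frac{1-k}2-\epsilon)$, which is an entire family of distributions. Hence $d\Omega$ becomes a distribution on a fixed product of spheres. It is holomorphic in $\epsilon$, and has some bounded order $s=s(n)$ for $\operatorname{Re}\epsilon<\frac14$. It therefore suffices to prove (19), with some positive exponent, in the $C^s$ norm in $\Omega$.

A difference $u_i-u_{i'}$ depends on $\Omega_k$ only if the pair lies in $E_k$, and then $r_k\le L_\tau\theta_{ii'}$. By the deformation estimate, each $\Omega$-derivative costs at most a factor $O(L_\tau)$ in (21). For $2p\ge s+6$, it follows that $F$ is of class $C^{s+1}$ in $\Omega$, with derivatives $O(L^{-2})$. The interpolation inequality

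$$\|g\|_{C^s}\lesssim\|g\|_{C^0}^{1/(s+1)}\|g\|_{C^{s+1}}^{s/(s+1)}$$

now gives (19) in $C^s$, with exponent $\gamma/(s+1)$. The rest of the proof is unchanged.

## 5. Applications: Counterterms, Event Shapes and Inclusive Particles

**Counterterms.** For (2+1)-jet production, $n=3$ is the case treated in Ref. [2], and $n=4$ is double emission. The triple-real correction is $n=5$. In general, $k$ unresolved partons require $k$ soft and $k$ collinear operators in each term. The poles, of order at most $2k$, come from the $\Gamma$-functions in (20). The term $U=\emptyset$ is the subtracted real correction, and it can be evaluated in four dimensions.

Theorem 1 also gives the form of the counterterms. The operator $\mathsf R_{y_k}$ replaces clusters by their currents $J_C$, and $\mathsf R_{x_k}$ replaces soft partons by Wilson lines. All counterterms are therefore generated by the recursions (6) and (9), together with amplitudes of lower multiplicity. No counterterm for a correlated energy–angle limit is needed at any order.

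**Monte Carlo weights.** Substitute $z=(t/(1-t))^{4n/\gamma}$ with $0<t<1$. By (23), the four-dimensional subtracted integrand becomes bounded, even when multiplied by powers of $\ln z$. Its variance is therefore finite.

**Event shapes.** Let $\mathcal S$ be a Hölder continuous event shape, such as the current thrust, and consider a cut $\mathcal S>s_0$. We have

$$\int ds_0\,\big|\mathbf 1_{\mathcal S>s_0}-\mathbf 1_{\mathcal S'>s_0}\big|=|\mathcal S-\mathcal S'|.$$

The cut is thus a Hölder continuous observable with values in $L^1(ds_0)$ on a bounded interval. The proof of Theorem 2 uses only norms of $\Phi$ and of its differences, so it applies to such observables. By Fubini's theorem, the four-dimensional subtracted integral for a histogram converges absolutely for almost every choice of bin edges.

**One-particle-inclusive quantities.** Infrared safety was not used in the proof. It is needed for the poles to cancel against virtual terms, but not for their extraction. Formula (20) therefore also covers observables such as positive moments of the energy of an identified parton.

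## Summary and Outlook

We have shown that tree amplitudes with at most one incident parton and a colourless vector current factorize uniformly. The collinear remainder is suppressed by the ratio of angles, and the soft remainder by the square root of the ratio of energies. As a consequence, separate partial fractions and residues in energies and angles give a convergent subtraction for any number of real emissions in deeply inelastic scattering.

This is not a complete higher-order calculation. Loop amplitudes have not been treated, the counterterms have not been integrated analytically, and no numerical implementation has been made. The number of terms grows factorially, and the constants are not uniform in $n$ or as $x_B\to0$. Cluster algorithms are discontinuous where two distances coincide, and need a separate estimate. The natural next step is an analogue of Theorem 1 at one loop.

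## References

1. Z. Kunszt and D. E. Soper, Phys. Rev. D 46 (1992) 192; S. Frixione, Z. Kunszt and A. Signer, Nucl. Phys. B 467 (1996) 399.
2. D. Graudenz, *Deeply Inelastic Hadronic Final States: QCD Corrections*, hep-ph/9708362.
3. F. Caola, K. Melnikov and R. Röntsch, arXiv:1702.01352.
4. J. B. Kogut and D. E. Soper, Phys. Rev. D 1 (1970) 2901.
5. F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759; Nucl. Phys. B 313 (1989) 595.
6. A. Bassetto, M. Ciafaloni and G. Marchesini, Phys. Rep. 100 (1983) 201; Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, *Basics of Perturbative QCD* (1991).
7. M. Czakon, Phys. Lett. B 693 (2010) 259; M. Czakon and D. Heymes, Nucl. Phys. B 890 (2014) 152.
8. K. Asteriadis, F. Caola, K. Melnikov and R. Röntsch, arXiv:1910.13761; F. Devoto et al., arXiv:2509.08594.
9. J. Currie et al., arXiv:1803.09973.
10. X. Chen, P. Jakubčík, M. Marcoli and G. Stagnitto, arXiv:2505.10618; M. Marcoli, arXiv:2603.05747.
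11. S. Catani and M. Grazzini, hep-ph/9908523.
12. I. Feige and M. D. Schwartz, arXiv:1306.6341; arXiv:1403.6472.
13. L. Magnea, C. Milloy, C. Signorile-Signorile and P. Torrielli, arXiv:2403.11975; see also D. A. Kosower, hep-ph/0311272.
14. A. Liu, Z. Liu and J. Zhang, arXiv:2612.24704.
15. F. Herzog, arXiv:1804.07949.
16. T. Binoth and G. Heinrich, Nucl. Phys. B 585 (2000) 741; M. Giroux, S. Mizera and G. Salvatori, arXiv:2604.20954.
17. C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. D 65 (2002) 054022.
18. R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.
19. J. C. Collins, *Renormalization* (Cambridge University Press, 1984), Chapter 4.
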